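\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\1}{\mathbf{1}}

\title{Who Pays in Core-Periphery Networks?\\ Equilibria of the Centrality Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arieli, Correia-da-Silva, Hann-Caruthers and Rubinchik introduced a game in which agents buy links to raise a weighted count of the walks that start from them. They state that all equilibrium networks are core-periphery, and conjecture that the periphery pays for all of its links. We disprove the conjecture and find the sharp statement that replaces it. For arbitrary nonnegative weights, a core agent pays for less than a fraction $(3-\sqrt5)/2$ of her links to the periphery, and this constant is optimal. For Katz--Bonacich centrality with decay $\delta$ the optimal constant is $1/3$, and the conjecture holds up to the sharp threshold $\delta(n-1)=3/\sqrt[3]{4}-1$. We also show that the lemma behind the core-periphery theorem is false. By a different argument we determine all equilibrium strategy profiles for a class of weights that includes every Katz--Bonacich and logarithmic centrality.
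\end{abstract}

\section{Introduction}

When one endpoint pays for a link that both endpoints use, a prediction about network formation has two parts: which links form, and who bears their cost. \citet{ACHR}, henceforth ACHR, address both for agents who maximize a walk-based centrality with positive, weakly decreasing weights. Their main theorem states that each equilibrium network consists of a core, linked to everybody, and a periphery, linked only to the core. They conjecture (Remark~4.1) that, unless the network is complete, no core agent pays for a link to the periphery.

\medskip
\noindent\textbf{Sponsorship.}
The conjecture is false. Walks from a core agent return to her often, and each return is another chance to use her links. She may therefore value a link to a peripheral agent more than any other peripheral agent would. We measure this effect exactly. For all nonnegative weights, monotone or not, a core agent pays for less than a fraction $(3-\sqrt5)/2\approx0.382$ of her links to the periphery. Every smaller fraction is reached, by all core agents at once, within the class of ACHR (Theorem~\ref{thm:share}). For Katz--Bonacich centrality we find both the optimal fraction and the decay rate at which the conjecture starts to fail (Theorem~\ref{thm:katz}). Payments by the core also sustain networks that the periphery would not sustain alone (Example~\ref{ex:new}).

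\medskip
\noindent\textbf{Equilibrium architecture.}
The same effect breaks the proof of the core-periphery theorem. That proof rests on an injection between sets of walks (ACHR, Lemma~1), which need not exist (Appendix~\ref{app:counter}). The deviation criterion derived from it (their Proposition~1) fails even for Katz--Bonacich centrality (Example~\ref{ex:match}). We therefore start afresh. Theorem~\ref{thm:main} describes all equilibrium profiles, and in particular shows that their networks are core-periphery, for two classes of weights. The first contains all Katz--Bonacich and logarithmic centralities. The second allows arbitrary weights on walks of length at most four.

For the remaining weights we prove the same description among nested split graphs. We do not know whether some other equilibrium network can exist for those weights. Thus we neither prove nor refute the core-periphery theorem in the full generality stated by ACHR.

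\subsection{Related Literature}

One-sided payment for two-way links goes back to \citet{BG}, and \citet{HS} obtain a periphery-sponsored star under decreasing returns. \citet{BCZ} relate Katz--Bonacich centrality to equilibrium play on a fixed network. Nested split graphs arise in the dynamic model of \citet{KTZ}, and in the model of \citet{Hiller}, where links and efforts are chosen together. \citet{RWT} study Katz centrality maximization with directed, weighted links and budgets, where the question of who pays does not arise.

The model is that of ACHR. So is the idea of comparing what a sponsor would lose by dropping links with what another agent would gain by copying them. Exchanging two vertices along pieces of a walk is familiar from work on the Kelmans transformation; see \citet{Csikvari}. The new ingredients are a sharp comparison for a sponsor who pays for only some of the copied links (Lemma~\ref{lem:golden}), and a spectral estimate that identifies which agent should deviate (Lemma~\ref{lem:spectral}).

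\section{The Centrality Game}

Each agent $i\in N=\{1,\dots,n\}$ chooses a set $s_i\subseteq N\setminus\{i\}$ of agents to whom she sponsors links. In the undirected network $G=G(s)$, agents $i$ and $j$ are linked if $j\in s_i$ or $i\in s_j$. Let $A$ be its adjacency matrix, $N(i)$ the set of neighbors of $i$, and $N[i]=N(i)\cup\{i\}$. There are $w_k(i)=(A^k\1)_i$ walks of length $k$ from $i$, and the payoff of $i$ is
\[
u_i(s)=\sum_{k\ge1}a_kw_k(i)-c|s_i|,\qquad c>0.
\]
Equilibrium means pure Nash equilibrium. Throughout, we assume only that $a_k\ge0$ for all $k$, that $a_k>0$ for some $k\ge2$, and that $\sum a_kz^k$ has radius of convergence greater than $n-1$. ACHR require in addition $a_1\ge a_2\ge\cdots>0$.

\subsection{Gains and Losses}

We record walks of all lengths in the formal power series
\[
R=(I-zA)^{-1},\qquad x=R\1,\qquad\text{so that}\quad x_i=\sum_{k\ge0}w_k(i)z^k.
\]
Superscripts indicate a network other than $G$. Sets indicate sums, as in $x(D)=\sum_{h\in D}x_h$ and $R_{iD}=\sum_{h\in D}R_{ih}$. For $F=\sum F_kz^k$ put $\Lambda F=\sum_{k\ge1}a_kF_k$. Write $F\succeq F'$ if $F_k\ge F'_k$ for all $k$, and $F\succ F'$ if moreover $F_k>F'_k$ for all $k\ge2$. These relations imply $\Lambda F\ge\Lambda F'$ and $\Lambda F>\Lambda F'$, respectively.

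Let $G+iT$ be $G$ with links added from $i$ to a set $T\subseteq N\setminus N[i]$. Let $G-lD$ be $G$ with the links from $l$ to $D\subseteq N(l)$ removed. The corresponding gain and loss are
\[
\Gamma_i(T)=x_i^{G+iT}-x_i,\qquad L_l(D)=x_l-x_l^{G-lD}.
\]
A profile is an equilibrium if and only if no link is sponsored twice and
\begin{equation}\label{eq:nash}
\Lambda\Gamma_i(T)\le c|T|\ \text{ for all } i,T,\qquad
\Lambda L_l(D)\ge c|D|\ \text{ for all } l \text{ and } D\subseteq s_l.
\end{equation}
Deviations that both delete and add links need no separate check. The gain from new links counts the walks that use them, and deletions only reduce that count.

\subsection{Classes of Centrality Measures}

We call the weights \emph{subcritical} if
\[
a_{k+1}\le \frac{a_k}{n-1}\qquad\text{for all }k\ge2.
\]
Katz--Bonacich weights $a_k=\delta^k$ and logarithmic weights $a_k=\delta^k/k$ are subcritical on their whole admissible range $0<\delta<1/(n-1)$. So is every admissible positive log-convex sequence, because its ratios increase to the reciprocal of the radius of convergence. Total communicability, $a_k=\beta^k/k!$, is subcritical when $\beta\le3/(n-1)$.

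The weights have \emph{horizon four} if $a_k=0$ for $k>4$. No order among $a_1,\dots,a_4$ is required.

\section{Equilibrium Architecture and Sponsorship}

\begin{definition}
A network is \emph{core-periphery} if its agents split into a core $C$ and a periphery $P$ so that two agents are linked exactly when at least one is in $C$. We write $m=|C|$ and $r=|P|$. For the complete network we take $P=\varnothing$; otherwise $r\ge2$ and the split is unique.
\end{definition}

A network is a \emph{nested split graph} if every nonempty set of agents has a member who is linked to all or to none of the other members. Core-periphery networks are a special case.

\begin{theorem}\label{thm:main}
Suppose the weights are subcritical or have horizon four. A profile $s$ is an equilibrium if and only if
\begin{enumerate}[(i)]
\item $G(s)$ is core-periphery and no link is sponsored twice;
\item either $P=\varnothing$, or $c\ge\underline c$, where $\underline c=\Lambda\Gamma_p(P\setminus\{p\})/(r-1)$ for $p\in P$;
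\item $\Lambda L_l(D)\ge c|D|$ for each agent $l$ and each $D\in\{s_l\cap C,\ s_l\cap P,\ s_l\}$.
\end{enumerate}
For arbitrary weights, the same equivalence holds for all profiles whose network is a nested split graph.
\end{theorem}

These conditions leave room for the core to pay for links to the periphery. The next two results say how much. Put $\theta=(3-\sqrt5)/2$.

\begin{theorem}\label{thm:share}
For arbitrary weights, in every equilibrium with a non-complete core-periphery network, each core agent sponsors fewer than $\theta(r-1)$ links to the periphery.

Conversely, for every $f\in(0,\theta)$ there is a game with positive, weakly decreasing weights that has such an equilibrium in which the core is nonempty and every core agent sponsors at least $fr$ links to the periphery.
\end{theorem}

\begin{theorem}\label{thm:katz}
Let $a_k=\delta^k$, $\rho=\delta(n-1)\in(0,1)$, and $\rho^*=3/\sqrt[3]4-1\approx0.890$.
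\begin{enumerate}[(a)]
\item In every non-complete equilibrium, each core agent sponsors fewer than $r/3$ links to the periphery. No constant smaller than $1/3$ has this property for all $n$, $\delta$ and $c$.
\item If $\rho\le\rho^*$, then in every non-complete equilibrium the peripheral agents sponsor all of their links.
\item Fix $\rho\in(\rho^*,1)$. For every sufficiently large $n$ there are a cost $c$ and a non-complete equilibrium, with nonempty core, in which every core agent sponsors a link to the periphery.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

We first compare gains and losses length by length, with no restriction on the weights. These comparisons leave one possible obstruction to the core-periphery form, described in Proposition~\ref{prop:module}. We then remove it by choosing the deviator carefully.

If $G^+=G^-+iT$, the resolvent identity gives, for every agent $v$,
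\begin{equation}\label{eq:res}
x_v^+-x_v^-=z\bigl(R^+_{vi}\,x^-(T)+R^+_{vT}\,x_i^-\bigr)
=z\bigl(R^-_{vi}\,x^+(T)+R^-_{vT}\,x_i^+\bigr).
\end{equation}
Call a series \emph{increasing} if its coefficients are nonnegative and nondecreasing. An increasing series $F$ satisfies $F/(1+z)\succeq0$. If $v$ has a neighbor, then $x_v$ is increasing, since each walk from $v$ can be extended.

Say that $i$ \emph{dominates} $l\ne i$ if $N(l)\subseteq N[i]$.

\begin{lemma}\label{lem:dom}
Let $i$ dominate $l$. Then $x_i\succeq x_l$. Moreover, for $h\notin\{i,l\}$ and increasing $F$,
\[
R_{ii}F\succeq R_{ll}F,\qquad R_{ih}F\succeq R_{lh}F.
\]
If $i$ and $l$ are not linked, these inequalities hold for all $F\succeq0$.
\end{lemma}

\begin{proof}
Let $Y=N(i)\setminus N[l]$. For any vector $u$, rows $i$ and $l$ of $R=I+zAR$ give
\[
(1+A_{il}z)\bigl((Ru)_i-(Ru)_l\bigr)=u_i-u_l+z\sum_{y\in Y}(Ru)_y.
\]
For $u=\1$ the right side is $zx(Y)$, which is increasing, so $x_i\succeq x_l$. For $u=e_i+e_l$ and $u=e_h$ the right side is $\succeq0$, and the difference on the left is $R_{ii}-R_{ll}$ and $R_{ih}-R_{lh}$, respectively. Multiply by $F/(1+A_{il}z)\succeq0$.
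\end{proof}

Suppose $i$ adds links to $T$, and let $R'=R^{G+iT}$. By \eqref{eq:res},
\begin{equation}\label{eq:split}
\Gamma_i(T)=\sum_{h\in T}g_h,\qquad g_h=z(R'_{ii}x_h+R'_{ih}x_i).
\end{equation}

\begin{lemma}\label{lem:compare}
Suppose $i$ dominates $l$ in $G+iT$, and either $l\notin T$ or $i$ has a neighbor in $G$. Let $\varnothing\ne D\subseteq T\cap N(l)$ and $H=G-lD$. Then
\[
\sum_{h\in D}g_h-L_l(D)\succeq z^2x_l+zR_{lD}\,(x_i-x_l^H).
\]
\end{lemma}

\begin{proof}
The series $x(D)$ is increasing. So is $x_i$, if $i$ and $l$ are linked in $G+iT$. Apply Lemma~\ref{lem:dom} in $G+iT$, and use $R'\succeq R$, to get
\[
\sum_{h\in D}g_h\succeq z\bigl(R_{ll}x(D)+R_{lD}x_i\bigr).
\]
The first form of \eqref{eq:res} gives $L_l(D)=z(R_{ll}x^H(D)+R_{lD}x_l^H)$. The second gives $x_h-x_h^H\succeq zx_l$ for $h\in D$. Subtract, and use $R_{ll}\succeq1$.
\end{proof}

\begin{corollary}\label{cor:copy}
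In equilibrium, if $X=N(l)\setminus N[i]$ is nonempty, then some member of $X$ sponsors a link to $l$.
\end{corollary}

\begin{proof}
Take $T=D=X$ in Lemma~\ref{lem:compare}. Agent $i$ dominates $l$ in $H$, so $x_i\succeq x_i^H\succeq x_l^H$. Hence $\Gamma_i(X)-L_l(X)\succeq z^2x_l\succ0$. By \eqref{eq:nash}, $X\not\subseteq s_l$.
\end{proof}

A \emph{module} is a set of agents such that each outsider is linked to all of its members or to none. A \emph{twin set} is a module that is a clique or an independent set. For twin sets, Corollary~\ref{cor:copy} has a quantitative form.

\begin{lemma}\label{lem:golden}
Suppose $l$ dominates $i$, and $X=N(l)\setminus N[i]$ is a nonempty twin set. If $D\subseteq X$ and $|D|\ge\theta|X|$, then
\[
\frac{\Gamma_i(X)}{|X|}\succ\frac{L_l(D)}{|D|}.
\]
Consequently, in equilibrium, $|s_l\cap X|<\theta|X|$.
\end{lemma}

The proof is in Appendix~\ref{app:lemmas}.

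\begin{corollary}\label{cor:share}
Suppose a module of an equilibrium network induces a core-periphery network with core $C$ and periphery $P$, where $|P|\ge2$. Then $|s_l\cap P|<\theta(|P|-1)$ for each $l\in C$.
\end{corollary}

\begin{proof}
For any $p\in P$, agent $l$ dominates $p$, and $N(l)\setminus N[p]=P\setminus\{p\}$ is a twin set. Lemma~\ref{lem:golden} shows first that $P\not\subseteq s_l$. Apply it again with $p\in P\setminus s_l$.
\end{proof}

\begin{proposition}\label{prop:module}
For arbitrary weights, an equilibrium network that is not core-periphery has a nonempty module $V$ in which every member has a neighbor in $V$, has a non-neighbor among the other members of $V$, and receives a link sponsored by a member of $V$.
\end{proposition}

\begin{proof}
Let $V$ be a smallest module that does not induce a core-periphery network. If a member of $V$ were linked to all the others, removing her would leave a core-periphery module, and she could be added to its core. So each member has a non-neighbor in $V$.

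Suppose $i\in V$ has no neighbor in $V$. Then $W=V\setminus\{i\}$ is a core-periphery module, and it contains a link by the choice of $V$. Every member of $W$ dominates $i$.

\smallskip
\noindent\textbf{Case 1: $W$ is a clique.}
Some $l\in W$ sponsors at least half of her links to the twin set $W\setminus\{l\}=N(l)\setminus N[i]$. As $\theta<1/2$, this contradicts Lemma~\ref{lem:golden}.

\smallskip
\noindent\textbf{Case 2: $W$ has a core $C\ne\varnothing$ and a periphery $P$ with $|P|\ge2$.}
By Corollary~\ref{cor:share}, the core sponsors fewer than half of the links between $C$ and $P$. So some $p\in P$ sponsors more than half of her links to the twin set $C=N(p)\setminus N[i]$. This also contradicts Lemma~\ref{lem:golden}.

\smallskip
Hence each $h\in V$ has a neighbor $v\in V$. Choose $j\in V\setminus N[v]$. The set $N(h)\setminus N[j]$ contains $v$, and it lies in $V$ because $V$ is a module. By Corollary~\ref{cor:copy}, one of its members sponsors a link to $h$.
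\end{proof}

Not every member of such a module need gain by linking to the rest of it. The next lemma, also proved in Appendix~\ref{app:lemmas}, supplies one who does. A non-complete network has spectral radius below $n-1$, so the score $K_i=\sum_{j\ge1}w_j(i)/(n-1)^j$ is finite.

\begin{lemma}\label{lem:spectral}
Let $G$ be non-complete and $n\ge4$. If $K_l\le K_i$, then for every $J\ge1$,
\[
\sum_{j=1}^J\frac{w_j(l)-w_j(i)}{(n-1)^j}\le\frac89.
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
\emph{Step A: Equilibrium networks are core-periphery.}
Suppose otherwise, and take $V$ from Proposition~\ref{prop:module}. A nested split graph has no such set, so we may assume that the weights are subcritical or have horizon four. Note that $|V|\ge4$ and that $G$ is not complete.

In the subcritical case choose $i\in V$ with the largest $K_i$. Otherwise choose $i\in V$ with the largest degree. Let $T=V\setminus N[i]\neq\varnothing$. In $G+iT$, agent $i$ dominates every other member of $V$. Fix $h\in T$, and let $l\in V$ sponsor a link to $h$; then $l\ne i$. Since $i$ has a neighbor and $x_l^H\preceq x_l$, Lemma~\ref{lem:compare} gives
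\[
g_h-L_l(\{h\})\succeq S:=z^2x_l-zR_{lh}(x_l-x_i).
\]
We claim that $\Lambda S>0$.

Suppose the weights are subcritical, and let $k\ge2$. The sequence $a_{k+j}(n-1)^j$, $j\ge0$, decreases from $a_k$ to zero. Summation by parts and Lemma~\ref{lem:spectral} give $\Lambda(z^k(x_l-x_i))\le\frac89a_k$. The series $zR_{lh}$ has nonnegative coefficients and starts at $z^2$. Also $R_{lh}=z\sum_{v\in N(h)}R_{lv}\preceq zx_l$. Therefore
\[
\Lambda\bigl(zR_{lh}(x_l-x_i)\bigr)\le\tfrac89\Lambda(zR_{lh})\le\tfrac89\Lambda(z^2x_l)<\Lambda(z^2x_l).
\]
In the case of horizon four, the coefficient of $z$ in $S$ is zero, and those of $z^2,z^3,z^4$ are
\[
1,\qquad w_1(i),\qquad w_2(i)+(A^2)_{lh}\bigl(w_1(i)-w_1(l)\bigr).
\]
All three are positive by the choice of $i$. This proves the claim.

Thus $\Lambda g_h>\Lambda L_l(\{h\})\ge c$ for each $h\in T$. By \eqref{eq:split}, $\Lambda\Gamma_i(T)>c|T|$, contradicting \eqref{eq:nash}. So (i) is necessary. Conditions (ii) and (iii) are instances of \eqref{eq:nash}.

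\smallskip
\noindent\emph{Step B: Sufficiency.}
Assume (i)--(iii). Only a peripheral agent $p$ can add links. The indicator that a given walk is present is a supermodular function of the set of links, as ACHR observe. By symmetry, $\Lambda\Gamma_p(T)$ is therefore a convex function of $|T|$ that vanishes at zero. So (ii) rules out all additions. Likewise, $\Lambda L_l(D)-c|D|$ depends only on $(|D\cap C|,|D\cap P|)$ and is concave in each coordinate. Its minimum over $D\subseteq s_l$ is attained at $\varnothing$, $s_l\cap C$, $s_l\cap P$ or $s_l$. So (iii) rules out all deletions.
\end{proof}

\section{Proof of Theorem \ref{thm:share}}

The upper bound is Corollary~\ref{cor:share} applied to the module $N$. For the constructions, here and in the next section, write $y_C$ and $y_P$ for the value of $\Lambda(zx_h)$ when $h\in C$ and $h\in P$, respectively. Counting only the walks whose first step enters $D$ gives
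\begin{equation}\label{eq:first}
\Lambda L_l(D)\ge y_C|D\cap C|+y_P|D\cap P|.
\end{equation}

Fix $f\in(0,\theta)$. Then $(1-f)(2-f)>1$, so we can fix an integer $q\ge1$ with
\[
B:=(1-f)\bigl(1+(q-1)(2-f)\bigr)>q.
\]
For now let $a_k=1$ for $k\le2q+1$ and $a_k=0$ otherwise. Consider a core-periphery network in which each core agent sponsors $d=\lceil fr\rceil$ links to the periphery. The periphery sponsors the other links between $C$ and $P$, and each link within $C$ has one arbitrary sponsor. We hold $m$ fixed and let $r\to\infty$.

Among walks of length at most $2q+1$ from $l\in C$, all but $O(r^q)$ have the form
\begin{equation}\label{eq:alt}
(l,p_0,c_1,p_1,\dots,c_q,p_q),\qquad c_j\in C,\ p_j\in P.
\end{equation}
There are $m^qr^{q+1}$ of these. A peripheral agent has centrality $O(r^q)$, and by linking to everybody she joins a core of size $m+1$. Hence
\[
\frac{\underline c}{m^qr^q}\longrightarrow\Bigl(1+\frac1m\Bigr)^q=1+\frac qm+O(m^{-2}).
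\]

Let $D=s_l\cap P$. The walk \eqref{eq:alt} uses a link between $l$ and $D$ exactly when $p_0\in D$, or when for some $j\ge1$ we have $c_j=l$ and $\{p_{j-1},p_j\}\cap D\ne\varnothing$. The proportion of such walks tends to
\[
f+\frac{1-f}{m}\bigl(f+(q-1)(2f-f^2)\bigr)+O(m^{-2}),
\]
where the error accounts for walks with $c_j=l$ at two or more positions. Hence
\[
\frac{\Lambda L_l(D)}{d\,m^qr^q}\longrightarrow\kappa_m=1+\frac Bm+O(m^{-2}).
\]
Finally, count the walks of length $2q$ from $l$ that alternate between $C$ and $P$, either from the start or after one step within $C$. This gives $y_C\ge(2-1/m)m^qr^q$.

Since $B>q$, for a large $m$ we can choose $\kappa$ with
\[
(1+1/m)^q<\kappa<\min\{\kappa_m,\ 2-1/m\}.
\]
Put $c=\kappa m^qr^q$. For large $r$ we have $\underline c<c<y_C$ and, for $l\in C$,
\[
\Lambda L_l(s_l)\ge\Lambda L_l(s_l\cap P)>c(d+m)>c|s_l|.
\]
Together with \eqref{eq:first}, these inequalities give (ii) and (iii) of Theorem~\ref{thm:main}, strictly for nonempty sets. They survive when we set $a_k=\varepsilon n^{-k}$ for $k>2q+1$, with $\varepsilon>0$ small. The resulting weights are admissible, positive and weakly decreasing. \qed

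\section{Implications for Katz--Bonacich Centrality}

Let $a_k=\delta^k$, so that all series are evaluated at $z=\delta$. Consider a core-periphery network with $m\ge1$ and $r\ge2$. For $1\le d\le r$, let $\overline c(d)$ be the loss per link of a core agent who drops $d$ links to the periphery. Put
\begin{gather*}
\mu=\frac{\delta(m-1)}{1+\delta},\qquad \nu=\delta r,\qquad \sigma=1+\delta(r-d),\qquad
\Delta=1-\delta(m-1)-\delta^2mr,\\
\Delta'=1-\delta m-\delta^2(m+1)(r-1),\qquad
\Delta_d=\Delta+\delta^2d(1+\mu\sigma).
\end{gather*}

\begin{lemma}\label{lem:katz}
We have $0<\Delta'<\Delta<\Delta_d$, $y_C=\frac\delta\Delta(1+\nu)$, $y_P=\frac\delta\Delta(1+\delta)$, and
\[
\underline c=\frac\delta\Delta\Bigl(1+\delta\,\frac{2+\nu}{\Delta'}\Bigr),\qquad
\overline c(d)=\frac\delta\Delta\Bigl(1+\delta\,\frac{\sigma+\mu\sigma^2}{\Delta_d}\Bigr).
\]
\end{lemma}

\begin{proof}
The solution of $x=\1+\delta Ax$ equals $(1+\nu)/\Delta$ on $C$ and $(1+\delta)/\Delta$ on $P$. This gives $y_C$ and $y_P$, and shows that $\Delta>0$. A peripheral agent who links to everybody obtains the core value for sizes $(m+1,r-1)$, namely $(1+\delta(r-1))/\Delta'$. So $\Delta'>0$. Subtracting $(1+\delta)/\Delta$ and dividing by $r-1$ gives $\underline c$. Also $\Delta-\Delta'=\delta(1+\delta(r-m-1))>0$.

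Now let a core agent drop $d$ peripheral links. Denote the new values of $x$ by $v$ for her, $u$ for the other core agents, and $w$ for the dropped agents. Then $w=1+\delta(m-1)u$, and the other peripheral agents have value $w+\delta v$. Thus $v=w+\delta(r-d)(w+\delta v)$ and, if $m\ge2$, $(1+\delta)(u-v)=\delta dw$. Eliminating $u$ gives, also for $m=1$,
\[
\bigl(1-\delta^2(r-d)\bigr)v=\sigma w,\qquad (1-\mu\delta d)w=1+\delta(m-1)v.
\]
Hence $v=\sigma/\Delta_d$. Her loss is $(\sigma+\delta d)/\Delta-\sigma/\Delta_d$, which is $d$ times the stated value.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:katz}}]
By Theorem~\ref{thm:main}, every equilibrium network is core-periphery. Suppose a core agent sponsors $d\ge1$ links to the periphery. Then $\overline c(d)\ge c\ge\underline c$, so Lemma~\ref{lem:katz} yields
\begin{equation}\label{eq:key}
\sigma+\mu\sigma^2>2+\nu.
\end{equation}
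Note that $\mu+\nu\le\rho<1$. If $d\ge r/3$, then $\sigma\le1+\frac23\nu$ and
\[
\sigma+\mu\sigma^2\le1+\tfrac23\nu+(1-\nu)\bigl(1+\tfrac23\nu\bigr)^2=2+\nu-\tfrac89\nu^2-\tfrac49\nu^3,
\]
contrary to \eqref{eq:key}. This proves the bound in (a). Next, $\sigma<1+\nu$, so \eqref{eq:key} forces $\mu>(1+\nu)^{-2}$. Hence
\[
\rho>\nu+(1+\nu)^{-2}\ge\rho^*,
\]
the minimum being attained at $\nu=\sqrt[3]2-1$. This proves (b).

For the converse statements, fix $\bar\mu,\bar\nu>0$ with $\rho=\bar\mu+\bar\nu<1$, and $f\in[0,1)$. Suppose that \eqref{eq:key} holds at $(\mu,\nu,\sigma)=(\bar\mu,\bar\nu,1+(1-f)\bar\nu)$. Let $n\to\infty$, with
\[
\delta=\rho/(n-1),\qquad r=\lfloor\bar\nu/\delta\rfloor,\qquad m=n-r,\qquad d=\max\{1,\lceil fr\rceil\}.
\]
Then $\Delta$, $\Delta'$ and $\Delta_d$ all tend to $1-\bar\mu-\bar\mu\bar\nu>0$, so eventually $\overline c(d)>\underline c$. Put $c=\underline c$. Let each core agent sponsor $d$ links to the periphery and $\lfloor(m-1)/2\rfloor$ or $\lceil(m-1)/2\rceil$ links within the core. The periphery sponsors the remaining links.

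In units of $\delta/\Delta$, we have $c=1+O(1/n)$, $y_P\ge1$ and $y_C\to1+\bar\nu$. For large $n$, \eqref{eq:first} therefore gives (iii) for subsets of $C$. It also gives (iii) for $D=s_l$ with $l\in C$, because the surplus on her core links is of order $n$ and the shortfall on the others is $O(1)$. For $D=s_l\cap P$, use $\overline c(d)>c$. So the profile is an equilibrium.

For (c), take $f=0$, $\bar\nu=\sqrt[3]2-1$ and $\bar\mu=\rho-\bar\nu$. For sharpness in (a), take any $f<1/3$ and $\bar\mu=1-\bar\nu-\bar\nu^2$. The left side of \eqref{eq:key} minus the right side is then $(1-3f)\bar\nu+O(\bar\nu^2)$, which is positive for small $\bar\nu$.
\end{proof}

In the next two examples the links within the core are shared as evenly as possible. Each peripheral agent receives exactly one sponsored link, from a different core agent, and pays for her other links.

\begin{example}[Everybody receives a link]\label{ex:match}
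Let $m=r=100$, $\delta=1/200$ and $c=7/340$. Then $\Delta=0.255$, $\Delta'=0.250025$ and $\mu>0.49$. For $d=1$ we have $\sigma=1.495$ and $\Delta_1<0.256$. In units of $\delta/\Delta=1/51$,
\[
\underline c<c=1.05<\overline c(1),\qquad y_C=1.5,\qquad y_P=1.005.
\]
With \eqref{eq:first}, this verifies (ii) and (iii). The equilibrium is not complete, although every agent receives a sponsored link. It contradicts the conjecture of ACHR, their Proposition~1 and Corollary~1, and Case~1 in the proof of their Theorem~1.
\end{example}

\begin{example}[A network that needs the core to pay]\label{ex:new}
Let $m=900$, $r=100$ and $\delta\in[0.000990,0.000991]$, and put $c=\underline c$. The sign of $y_C-c$ is that of $r\Delta'-2-\nu$. This expression decreases from a positive to a negative value on the interval; let $\delta_0$ be its zero. Throughout the interval, for $d=1$, we have $\sigma+\mu\sigma^2>2.16$, $2+\nu<2.1$ and $\Delta_1<1.02\,\Delta'$. So $\overline c(1)>c$.

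By the second form of \eqref{eq:res}, the bound \eqref{eq:first} can be multiplied by $1+\delta^2q$ if the agent keeps $q$ links. A peripheral agent keeps at least one link, and a core agent at least $449$. Also $y_P>0.9\,y_C$ and $(1+449\delta^2)(1-0.1/450)>1$. Thus at $\delta_0$, where $y_C=c$, condition (iii) is strict for all nonempty sets. The profile remains an equilibrium for $\delta$ slightly above $\delta_0$. There a peripheral agent's centrality is $my_C<mc$, so she would refuse to pay for all of her links. The feasibility condition in Proposition~5 of ACHR is therefore not necessary.
\end{example}

\section{Conclusion}

The periphery always pays for most of its links, but it need not pay for all of them. The supremum of the core's share is $(3-\sqrt5)/2$ over all walk-based centralities, and $1/3$ over Katz--Bonacich centralities. For subcritical weights and for weights with horizon four, Theorem~\ref{thm:main} lists all equilibria. To extend the list to other weights, such as total communicability with a large parameter, it remains only to exclude the module of Proposition~\ref{prop:module}. We leave this open.

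\appendix
\section{Proofs of Lemmas \ref{lem:golden} and \ref{lem:spectral}}\label{app:lemmas}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:golden}}]
Put $t=1-|D|/|X|$ and $\tau=1-\theta$, so that $\tau+\tau^2=1$. Since $t$ is rational, $0\le t<\tau$. For a walk $\gamma$ from $l$ in $G$, let $|\gamma|$ be its length, and let $j(\gamma)$ be its number of steps along links between $l$ and $X$. Sums over $\gamma$ run over such walks with $j(\gamma)\ge1$.

\smallskip
\noindent\emph{Step 1: An upper bound on the loss.}
Let $A^{(t)}$ be obtained from $A$ by giving weight $t$ to all links between $l$ and $X$, with corresponding series $R^{(t)}$ and $x^{(t)}$. Let $H=G-lD$ and $\xi=\1_{X\setminus D}-t\1_X$. The adjacency matrix of $H$ is $A^{(t)}+e_l\xi^\top+\xi e_l^\top$. The vector $\xi$ is orthogonal to $\1$ and to $e_l$. Because $X$ is a twin set, $A^{(t)}\xi=-\eta\xi$, where $\eta=1$ if $X$ is a clique and $\eta=0$ otherwise. The resolvent identity reads
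\[
x^H=x^{(t)}+zR^{(t)}\bigl(e_l\,\xi^\top x^H+\xi\,x^H_l\bigr).
\]
Multiplying by $\xi^\top$ and by $e_l^\top$ gives
\[
\xi^\top x^H=\frac{z\|\xi\|^2x_l^H}{1+\eta z},\qquad x_l^H-x_l^{(t)}=zR^{(t)}_{ll}\,\xi^\top x^H.
\]
If $\xi\ne0$, then $l$ has a neighbor in $H$ and $x_l^H$ is increasing. So in all cases $x_l^H\succeq x_l^{(t)}$, and $L_l(D)\preceq\sum_\gamma(1-t^{j(\gamma)})z^{|\gamma|}$. Divide by $1-t$, and set $\omega_j=1+\tau+\dots+\tau^{j-1}$. We obtain
\begin{equation}\label{eq:upper}
\frac{|X|}{|D|}L_l(D)\prec\sum_\gamma\omega_{j(\gamma)}z^{|\gamma|}.
\end{equation}
Strictness at each length $k\ge2$ follows from $t<\tau$, by considering a walk that goes back and forth along one link between $l$ and $X$.

\smallskip
\noindent\emph{Step 2: A lower bound on the gain.}
A \emph{visit} is a maximal run of consecutive entries of a walk in $\{i,l\}$. It is \emph{pinned} if the entry just before it or just after it is in $X$. To \emph{flip} a visit is to exchange $i$ and $l$ in it. In $G+iX$, agents $i$ and $l$ have the same neighbors outside $\{i,l\}$. Flipping any visits of $\gamma$ therefore produces a walk in $G+iX$, and this walk uses a new link if some pinned visit is flipped.

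Let $p$ be the number of pinned visits of $\gamma$ other than its initial visit. Call $\gamma$ of type I if its initial visit is pinned, and of type II otherwise. Flip the initial visit together with a subset of the other pinned visits, requiring the subset to be nonempty for type II. This produces $M(\gamma)$ walks from $i$ that use a new link, where $M(\gamma)=2^p$ for type I and $M(\gamma)=2^p-1$ for type II.

Each resulting walk determines $\gamma$. Indeed, a visit alternates between $i$ and $l$, so it is determined by either of its ends. In $\gamma$, the initial visit starts at $l$, and a pinned visit has $l$ at any end next to an entry in $X$. Nothing else was changed. Hence
\begin{equation}\label{eq:lower}
\Gamma_i(X)\succeq\sum_\gamma M(\gamma)z^{|\gamma|}.
\end{equation}

\smallskip
\noindent\emph{Step 3: Comparison.}
We have $\omega_1=1$, $\omega_2=1+\tau$, $\omega_3=2$, and $\omega_j<3$ for all $j$. Also $j\le2p+1$ for type I, and $j\le2p$ for type II. Thus $M(\gamma)-\omega_{j(\gamma)}\ge0$, except for walks of type II with $p=1$ and $j=2$, where it equals $-\tau$. For walks of type I with $p=1$ and $j=2$ it equals $1-\tau$.

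Let the superscript $0$ refer to $G^0=G-lX$. Let $Q=1/(1-A_{il}z^2)$, which counts walks from $l$ to $l$ within $\{i,l\}$. An exceptional walk goes from $l$ to $X$ in $G^0$, steps to $l$, makes a walk counted by $Q$, steps to $X$, and continues in $G^0$. These walks are counted by
\[
E=z^2Q\,R^0_{lX}\,x^0(X).
\]
A walk of type I with $p=1$ and $j=2$ begins with a walk counted by $Q$ and a step to $X$. Its other step outside $G^0$ goes from $l$ to $X$ or from $X$ to $l$. The first kind is counted by $z^2QR^0_{Xl}x^0(X)=E$, and the second by
\[
E'=z^2Q\,R^0_{XX}\,x_l^0.
\]

We claim that $E'\succeq E$. Since $X$ is a twin set of $G^0$, neither $x^0_h$ nor $R^0_{hX}$ depends on $h\in X$. Let $F$ count the walks from $l$ in $G^0$ that stop on first reaching $X$. Then $R^0_{lX}=FR^0_{hX}$ and $x_l^0\succeq Fx_h^0$, so
\[
R^0_{lX}\,x^0(X)=|X|R^0_{hX}\,Fx_h^0\preceq R^0_{XX}\,x_l^0,
\]
as claimed. Since $\tau<2/3$, it follows that
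\[
\sum_\gamma\bigl(M(\gamma)-\omega_{j(\gamma)}\bigr)z^{|\gamma|}\succeq(1-\tau)(E+E')-\tau E\succeq(2-3\tau)E\succeq0.
\]
Together with \eqref{eq:upper} and \eqref{eq:lower}, this proves the inequality. The statement about equilibria follows from \eqref{eq:nash} with $D=s_l\cap X$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:spectral}}]
Let $M=A/(n-1)$, let $\lambda<1$ be its largest eigenvalue, and let $\phi\ge0$ be a corresponding unit eigenvector. The second largest adjacency eigenvalue of a graph on $n$ vertices is at most $(n-2)/2$ \citep{Hong}. So the eigenvalues of $M$ on $\phi^\perp$ lie in $[-\lambda,\min\{\lambda,1/2\}]$.

Write $\1=(\phi^\top\1)\phi+u$ with $u\perp\phi$. Since $(n-1)\lambda=\phi^\top A\phi\le(\phi^\top\1)^2-1$, we have
\[
\|u\|^2=n-(\phi^\top\1)^2\le(n-1)(1-\lambda).
\]
Let $v=M(e_l-e_i)$, so that $\|v\|\le\sqrt n/(n-1)$. The sum in the lemma is
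\[
U=v^\top(I-M)^{-1}(I-M^J)\1,
\]
and $v^\top(I-M)^{-1}\1=K_l-K_i\le0$. Subtracting $(1-\lambda^J)(K_l-K_i)$ from $U$ gives
\[
U\le v^\top\psi(M)\1=v^\top\psi(M)u,\qquad\text{where }\psi(\zeta)=\frac{\lambda^J-\zeta^J}{1-\zeta}.
\]
The equality holds because $\psi(\lambda)=0$. For $0\le\zeta\le\min\{\lambda,1/2\}$, the numerator lies in $[0,\lambda]$ and the denominator is at least $1/2$. For $-\lambda\le\zeta<0$, the numerator lies in $[0,2\lambda]$ and the denominator is at least $1$. So $\|\psi(M)u\|\le2\lambda\|u\|$, and
\[
U\le2\lambda\sqrt{1-\lambda}\,\sqrt{\frac n{n-1}}\le\frac4{3\sqrt3}\cdot\frac2{\sqrt3}=\frac89.\qedhere
\]
\end{proof}

\section{A Counterexample to the Injection Lemma of ACHR}\label{app:counter}

Let $G$ consist of a clique on $j_1,\dots,j_{13}$ and an agent $i$ with no links. Let $E_l$ contain the single link $\{j_l,j_{l+1}\}$, with indices modulo $13$. Copying these links joins $i$ to everybody and gives the complete network $G'$ on $14$ agents. All hypotheses of Lemma~1 of ACHR hold. The lemma asserts an injection, which does not increase length, from the walks in $G$ that start at some $j_l$ and use $E_l$ into the walks of positive length from $i$ in $G'$.

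Fix $l$. The numbers of walks from $j_l$ of lengths $0,1,2,3$ that avoid the link in $E_l$ and end at one of its endpoints are $1,0,22,220$. Splitting at the first use of the link, the numbers of walks of lengths $1,2,3,4$ that use it are
\[
1,\qquad 12,\qquad 12^2+22=166,\qquad 12^3+22\cdot12+220=2212.
\]
The domain thus contains $13\cdot2391$ walks of length at most four. The target contains only $13+13^2+13^3+13^4=13\cdot2380$. Hence no such injection exists.

\end{document}
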